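\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\begin{abstract}
The symmetry conjecture predicts that a spherical harmonic of large degree on $S^2$ is positive on about half of the sphere. We prove this, down to the wavelength scale, for all harmonics that satisfy an equation of bounded order in the angular momentum operators. These include arbitrary linear combinations of boundedly many standard or Lam\'e harmonics with arbitrary axes. The proof rests on a parity property of algebraic families of great circles. The conjecture for unrestricted sequences is not settled here.
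\end{abstract}

\title{On spherical harmonics and the symmetry conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Donnelly and Fefferman \cite{D-F} showed that on a closed real analytic manifold, the sets where a non-constant eigenfunction is positive and negative have comparable volumes, uniformly in the eigenvalue. (See \cite{N-P-S} for local versions on surfaces.) The \emph{symmetry conjecture} asserts that the ratio of the two volumes tends to $1$. Mart\'inez and Torres de Lizaur \cite{M-T1} verified it on the square torus $\mathbb T^2$ and disproved it on $\mathbb T^3$.

For the round sphere $S^2$ it is Conjecture 1.4 of \cite{M-T2}. Let $V_\ell$ be the space of real spherical harmonics of degree $\ell$. The claim is that for any nonzero $f_\ell\in V_\ell$
\begin{equation}\label{1.1}
\int_{S^2}\sgn f_\ell(x)\,dx\to0\qquad(\ell\to\infty).
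\end{equation}
For Gaussian random harmonics much more is known (\cite{Ma-W}, \cite{Mu-W}). In the deterministic setting \eqref{1.1} is trivial when an isometry reverses the sign of $f_\ell$, for instance when $\ell$ is odd. The only other result we know of is Theorem 1.5 of \cite{M-T2}, which treats the members
\begin{equation}\label{1.2}
P_\ell^m(\cos\theta)\cos m\varphi,\qquad P_\ell^m(\cos\theta)\sin m\varphi
\end{equation}
of the standard basis. As its authors point out, linear combinations are not covered.

Two difficulties appear once combinations are allowed. First, a harmonic may be exponentially small on a large part of the sphere, and that part counts fully in \eqref{1.1}. Second, a superposition of waves is skewed if an odd number of them are in resonance. The basic example is $\sum_{j=1}^3\cos(\xi_j\cdot y)$ with $\xi_1+\xi_2+\xi_3=0$ (compare \cite{K-W-Y}).

We prove \eqref{1.1} for all harmonics \emph{of bounded order}. This means that $f_\ell$ is annihilated by a nontrivial polynomial of bounded degree in the angular momentum operators. The coefficients of the polynomial may depend on $\ell$ in any way. The class contains \eqref{1.2}, the Lam\'e harmonics and the eigenfunctions of any polynomial spin Hamiltonian of fixed degree. It is stable under rotations and under linear combinations with a bounded number of terms. We also show that the values of $f_\ell$ are symmetrically distributed in the limit whenever the semiclassical measure lives on countably many smooth one-parameter families of great circles. These results fall short of the full conjecture, and the last section indicates what is missing.

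We look at $f_\ell$ on the wavelength scale around a random point. This device is Bourgain's de-randomization \cite{B} (see also \cite{I}). To deal with the first difficulty, we divide by the size of $f_\ell$ at that point. The resulting `limit waves' are nonzero solutions of $\Delta u+u=0$ on $\R^2$.

Call a relation
\begin{equation}\label{1.3}
n_1\xi_1+\dots+n_m\xi_m=0\qquad(n_j\in\Z)
\end{equation}
among vectors \emph{odd} if $n_1+\dots+n_m$ is odd. We need two properties of a limit wave $u$.
\begin{itemize}
\item[(F)] $u$ is a finite sum $\sum_\xi P_\xi(y)e^{i\xi\cdot y}$, with polynomials $P_\xi\ne0$ and frequencies $\xi\in\C^2$ satisfying $\xi\cdot\xi=1$.
\item[(O)] The real frequencies of $u$ satisfy no odd relation.
\end{itemize}
Property (F) comes from the differential equation. Property (O) uses the geometry of the sphere: we continue a relation analytically to an isotropic direction, where each of its vectors contributes $\pm1$. The precise statements are Theorems \ref{theorem2}, \ref{theorem3} and \ref{theorem4} in Section 4.

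Throughout, the dot product on $\C^n$ is bilinear, compact homogeneous spaces carry their invariant probability measures, and $c,C$ are positive absolute constants. The degree $\ell$ runs through any sequence tending to infinity.

\section{Local analysis of spherical harmonics}

Write $g\in SO(3)$ as a positive orthonormal frame $(g_1,g_2,x)$. For $f\in V_\ell$ put
\begin{equation}\label{2.1}
F_g(y)=f\Big(\exp_x\frac{y_1g_1+y_2g_2}{\ell}\Big),\qquad y\in\R^2.
\end{equation}
Let $B_R$ be the disc $|y|<R$. The first lemma is a form of the bounded doubling property in \cite{D-F}. On the sphere it has a short direct proof.

\begin{lemma}\label{lemma1}
Let $f\in V_\ell\setminus\{0\}$ and $t\ge1$. For $g$ outside a set of measure at most $C/t$, we have $f(x)\neq0$ and
\begin{equation}\label{2.2}
\sup_{B_R}|F_g|\le e^{Ct^2R^2}|f(x)|\qquad\text{for }1\le R\le c\ell .
\end{equation}
\end{lemma}

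\begin{proof}
Consider first a trigonometric polynomial $h\ne0$ of degree at most $\ell$. Write $h(\theta)=\zeta^{-\ell}P(\zeta)$ with $\zeta=e^{i\theta}$. Let $a_j$ be the zeros of $P$, at most $2\ell$ in number, and set $w_j=\zeta/(\zeta-a_j)$. We claim that outside a set of measure $C/t$
\begin{equation}\label{2.3}
\Big|\sum w_j\Big|\le t\ell,\qquad \sum|w_j|^2\le t^2\ell^2 .
\end{equation}
If $|a_j|<1$ then $\bar w_j=(1-\bar a_j\zeta)^{-1}$, and otherwise $1-w_j=(1-\zeta/a_j)^{-1}$. These are Cauchy transforms of probability measures on the circle, so the first bound follows from Kolmogorov's weak type inequality. For the second, remove the points within $1/(t\ell)$ of some $a_j$. They have measure $O(1/t)$. The integral of $\sum|w_j|^2$ over the remaining set is $O(t\ell^2)$, and Chebyshev's inequality applies.

For complex $z$
$$
\frac{h(\theta+z)}{h(\theta)}=e^{-i\ell z}\prod_j\big(1+(e^{iz}-1)w_j\big).
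$$
Since $\log|1+w|\le\operatorname{Re}w+\frac12|w|^2$, \eqref{2.3} implies
\begin{equation}\label{2.4}
|h(\theta+z)|\le e^{C(1+t^2\ell^2|z|^2)}|h(\theta)|\qquad(|z|\le1).
\end{equation}

The restriction of $f$ to almost every great circle is such an $h$. By Fubini's theorem on the unit tangent bundle, for $x$ outside a set of measure $C/t$, the bound \eqref{2.4} holds at $x$ in at least three quarters of the directions. Fix such an $x$ with $f(x)\ne0$.

The function $F_g$ is entire. Expand it as $\sum_mH_m$, with $H_m$ a homogeneous polynomial of degree $m$. In a good unit direction $e$, Cauchy's estimate gives
$$
|H_m(e)|\le\rho^{-m}e^{Ct^2\rho^2}|f(x)|\qquad(1\le\rho\le\ell).
$$
On the unit circle $H_m$ is a trigonometric polynomial of degree at most $m$. By the Remez inequality (\cite{B-E}, Section 5.1), its maximum is at most $A^m$ times its supremum on any set of measure $\frac34$, where $A\geq 1$ is absolute. Taking $\rho=2AR$ and summing over $m$ gives \eqref{2.2}.
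\end{proof}

Now take a sequence $f_\ell\in V_\ell\setminus\{0\}$ and a Haar distributed $g$, and set
\begin{equation}\label{2.5}
u_\ell=F_g/|f_\ell(x)|.
\end{equation}
This function solves an elliptic equation whose coefficients converge to those of $\Delta+1$, with all derivatives, on compact sets. By Lemma \ref{lemma1} and interior estimates, each norm $\|u_\ell\|_{C^s(B_R)}$ is bounded in probability. Hence the laws of $(g,u_\ell)$ are tight in $SO(3)\times C^\infty(\R^2)$.

\begin{definition}\label{definition1}
A \emph{limit wave} of $(f_\ell)$ is a limit in law $(g,u)$ of $(g,u_\ell)$ along a subsequence.
\end{definition}

By Skorokhod's theorem we may treat the convergence as almost sure. Thus $g$ is Haar distributed, and almost surely
\begin{equation}\label{2.6}
\Delta u+u=0,\qquad |u(0)|=1 .
\end{equation}

Let $L=(L_1,L_2,L_3)=-ix\times\nabla$ be the angular momentum, and put
\begin{equation}\label{2.7}
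p_g(\xi)=x\times(\xi_1g_1+\xi_2g_2)=\xi_1g_2-\xi_2g_1 .
\end{equation}
In the coordinates \eqref{2.1}, with $D=-i\nabla_y$,
\begin{equation}\label{2.8}
\ell^{-1}L\to p_g(D).
\end{equation}
Here the coefficients converge with all derivatives on compact sets, uniformly in $g$. The map $p_g$ is linear and sends the conic $\xi\cdot\xi=1$ bijectively onto $Q\cap x^\perp$, where
$$
Q=\{p\in\C^3:p\cdot p=1\},\qquad x^\perp=\{p\in\C^3:x\cdot p=0\}.
$$
For a real unit vector $\xi$, the point $p_g(\xi)$ is the pole of the oriented great circle through $x$ in the direction $\xi$.

\section{The distribution of signs}

For a real function $u$ on $\R^2$ write
$$
M_R(u)=\frac1{\pi R^2}\int_{B_R}\sgn u(y)\,dy .
$$

\begin{lemma}\label{lemma2}
If a real function $u\ne0$ satisfies {\rm(F)} and {\rm(O)}, then $M_R(u)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $u=e^{-b\cdot y}h(y)$, where $b\in\R^2$ and $h=\sum_ac_ae^{ia\cdot y}$ has real frequencies and constant coefficients. The frequencies of $h$ satisfy no odd relation. For $b=0$ this is (O). For $b\ne0$, the equation $(a+ib)\cdot(a+ib)=1$ forces $a\perp b$ and $|a|^2=1+|b|^2$, which leaves only two opposite nonzero vectors.

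Let $\mathbb T$ be the closure of the group $\{(e^{ia\cdot y})_a:y\in\R^2\}$. It is a connected torus. By Kronecker's theorem it consists of the points $(z_a)$ with $\prod z_a^{n_a}=1$ whenever $\sum n_aa=0$. So it contains $(-1,\dots,-1)$, and translation by this element reverses the sign of $H(z)=\sum c_az_a$. Since $H$ is real analytic and nonzero on $\mathbb T$, its zero set is null. Weyl's equidistribution theorem gives
\begin{equation}\label{3.1}
M_R(u)=M_R(h)\to\int_{\mathbb T}\sgn H=0 .
\end{equation}

In general, let $W$ be the finite dimensional real space spanned by the translates $T_yu=u(\cdot+y)$. Translations act on the compact space $\Sigma=(W\setminus\{0\})/\R_+$. Let $\mu_R$ be the law of $[T_yu]$ with $y$ uniform in $B_R$, and let $\mu$ be any weak limit as $R\to\infty$. Then $\mu$ is translation invariant. Every $w\in W\setminus\{0\}$ has a null zero set, so invariance and Fubini's theorem give $\mu\{w(0)=0\}=0$. Therefore, along the sequence defining $\mu$,
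\begin{equation}\label{3.2}
M_R(u)=\int\sgn w(0)\,d\mu_R\to\int\sgn w(0)\,d\mu .
\end{equation}

We show that $\mu$-almost every $w$ has the special form treated above. Choose $e\in\R^2\setminus\{0\}$ so that distinct vectors $\operatorname{Im}\xi$ have distinct products with $e$. For $w=\sum Q_\xi e^{i\xi\cdot y}$, let $b$ be the value of $\operatorname{Im}\xi$ that minimizes $b\cdot e$ among the frequencies of $w$. Let $d$ be the largest integer such that $\partial_e^dQ_\xi\ne0$ for some $\xi$ with $\operatorname{Im}\xi=b$. As $t\to+\infty$,
$$
d!\,t^{-d}e^{tb\cdot e}\,T_{te}w=\sum_{\operatorname{Im}\xi=b}e^{it\operatorname{Re}\xi\cdot e}(\partial_e^dQ_\xi)e^{i\xi\cdot y}+o(1),
$$
and the main term stays in a compact set not containing $0$. So in any limit point of $[T_{te}w]$, all frequencies have the same imaginary part and all coefficients are annihilated by $\partial_e$. By Poincar\'e recurrence, $\mu$-almost every $[w]$ is such a limit point of its own orbit. Using two independent vectors $e$, we conclude that its coefficients are constants.

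Thus \eqref{3.1} applies to $\mu$-almost every $w$. By invariance, the right side of \eqref{3.2} equals $\int M_S(w)\,d\mu$ for every $S$. Letting $S\to\infty$ shows that it is zero.
\end{proof}

We return to the sphere. For $0<r\le\pi$, let $\mathcal D_\ell(x,r)$ be the mean of $\sgn f_\ell$ over the geodesic disc of radius $r$ about $x$. For fixed $R$
$$
\mathcal D_\ell(x,R/\ell)=M_R(u_\ell)+O(R^2\ell^{-2}).
$$
The functional $M_R$ is continuous at every nonzero real analytic function. Hence along a subsequence with limit wave $(g,u)$
\begin{equation}\label{3.3}
\int_{S^2}|\mathcal D_\ell(x,R/\ell)|\,dx\to\E|M_R(u)| .
\end{equation}
For $r\ge R/\ell$, the mean of $\mathcal D_\ell(\cdot,R/\ell)$ over the disc of radius $r$ about $x$ differs from $\mathcal D_\ell(x,r)$ by $O(R/(\ell r))$. Consequently
\begin{equation}\label{3.4}
\int_{S^2}|\mathcal D_\ell(x,r)|\,dx\le\int_{S^2}|\mathcal D_\ell(x,R/\ell)|\,dx+\frac{CR}{\ell r}.
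\end{equation}
If $\Omega\subset S^2$ is measurable, the averages of $1_\Omega$ over discs of radius $R/\ell$ converge to $1_\Omega$ in $L^1$. So
\begin{equation}\label{3.5}
\int_\Omega\sgn f_\ell=\int_\Omega\mathcal D_\ell(x,R/\ell)\,dx+o(1).
\end{equation}
When $u$ satisfies (F) and (O) almost surely, the right side of \eqref{3.3} tends to $0$ as $R\to\infty$, by Lemma \ref{lemma2}. Every subsequence has a further subsequence with a limit wave, so we have obtained the following.

\begin{proposition}\label{proposition1}
Suppose that every limit wave of $(f_\ell)$ satisfies {\rm(F)} and {\rm(O)} almost surely. Then
\begin{equation}\label{3.6}
\int_\Omega\sgn f_\ell\to0\quad\text{for every measurable }\Omega\subset S^2,
\end{equation}
and
\begin{equation}\label{3.7}
\int_{S^2}|\mathcal D_\ell(x,r_\ell)|\,dx\to0\quad\text{whenever }\ell r_\ell\to\infty .
\end{equation}
\end{proposition}

\section{Algebraic considerations}

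We begin with the parity statement behind (O).

\begin{lemma}\label{lemma3}
Let $\mathcal C\subset Q$ be an algebraic curve, possibly reducible. For almost every $x\in S^2$, the set $\mathcal C\cap x^\perp$ is finite and satisfies no odd relation.
\end{lemma}

\begin{proof}
The projective closure of $\mathcal C$ has finitely many points at infinity, represented by $\omega_1,\dots,\omega_s\in\C^3\setminus\{0\}$. Put
$$
U=\{z\in\C^3\setminus\{0\}:z\cdot\omega_i\ne0\text{ for all }i\}.
$$
The sets $\mathcal C\cap z^\perp$ are uniformly bounded for $z$ in a compact subset of $U$. Indeed, if $z_n\to z$ and $p_n\in\mathcal C\cap z_n^\perp$ tends to infinity, then $p_n/|p_n|$ accumulates at a nonzero multiple of some $\omega_i$, and $z\cdot\omega_i=0$. A bounded complex algebraic set is finite, and almost every $x\in S^2$ lies in $U$. This proves the first assertion.

Fix integers $n_1,\dots,n_m$. Let $Y$ be the set of $z\in\C^3$ for which there are $p_1,\dots,p_m\in\mathcal C\cap z^\perp$ with
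\begin{equation}\label{4.1}
n_1p_1+\dots+n_mp_m=0 .
\end{equation}
It is a cone, and it is constructible by Chevalley's theorem. Assume that $Y\cap S^2$ has positive measure. Then $Y\cap\R^3$ has positive Lebesgue measure, so $Y$ is Zariski dense. Being constructible, it contains a nonempty Zariski open set and is dense in $\C^3$ in the usual topology. The uniform bound above lets us pass to the limit in \eqref{4.1}, so $Y\supset U$.

The cone $z\cdot z=0$ is not contained in a finite union of planes, so it meets $U$. Take $z$ in the intersection. On the plane $z^\perp$ the form $p\cdot p$ has radical $\C z$, and hence rank one. Thus $p\cdot p=\beta(p)^2$ for a linear form $\beta$ on $z^\perp$. In particular
$$
\beta(p)=\pm1\qquad\text{for all }p\in Q\cap z^\perp .
$$
Applying $\beta$ to \eqref{4.1} shows that $n_1+\dots+n_m$ is even. There are only countably many tuples $(n_j)$, and the lemma follows.
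\end{proof}

We turn to (F). Let $\mathcal A$ be the complex enveloping algebra of $\mathfrak{so}(3)$ modulo the relation $L_1^2+L_2^2+L_3^2=\ell(\ell+1)$. It acts on $V_\ell\otimes\C$. Let $\mathcal A_k$ be the span of the words of length at most $k$ in $L_1,L_2,L_3$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded algebra is the integral domain $\C[p]/(p\cdot p)$. Hence $\mathcal A$ has no zero divisors, and $\mathcal A_k$ has as a basis the $(k+1)^2$ monomials
\begin{equation}\label{4.2}
L_1^aL_2^bL_3^d,\qquad a+b+d\le k,\quad d\in\{0,1\}.
\end{equation}

\begin{definition}\label{definition2}
A harmonic $f\in V_\ell\otimes\C$ has \emph{order at most $k$} if $Pf=0$ for some nonzero $P\in\mathcal A_k$. Equivalently, $\dim\mathcal A_kf<(k+1)^2$.
\end{definition}

This property is invariant under rotations and complex conjugation.

Fix $k$, let $f_\ell\in V_\ell\setminus\{0\}$ have order at most $k$, and let $(g,u)$ be a limit wave. Write the equation for $f_\ell$ in the basis \eqref{4.2} as
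$$
\sum c^{(\ell)}_{abd}\Big(\frac{L_1}\ell\Big)^a\Big(\frac{L_2}\ell\Big)^b\Big(\frac{L_3}\ell\Big)^df_\ell=0,\qquad\max|c^{(\ell)}_{abd}|=1 .
$$
Along a further subsequence the coefficients converge to those of a polynomial $\sigma(p)=\sum c_{abd}\,p_1^ap_2^bp_3^d\ne0$. Since $\sigma$ has degree at most one in $p_3$, it does not vanish identically on the irreducible surface $Q$. Thus $\mathcal C=Q\cap\{\sigma=0\}$ is a curve or is empty. By \eqref{2.6} and \eqref{2.8}, almost surely
\begin{equation}\label{4.3}
(D\cdot D-1)u=0,\qquad\sigma\big(p_g(D)\big)u=0 .
\end{equation}
The common zeros of the two symbols form the set $\Xi_g=p_g^{-1}(\mathcal C\cap x^\perp)$. By Lemma \ref{lemma3}, for almost every $g$ this set is finite and has no odd relation.

By the Nullstellensatz, the ideal generated by the symbols then contains nonzero polynomials $q_1(\xi_1)$ and $q_2(\xi_2)$. So $u$ solves a constant coefficient ordinary differential equation in each variable, and is a finite sum $\sum P_\xi e^{i\xi\cdot y}$. Inspecting the top degree part of each $P_\xi$ in \eqref{4.3} shows that all frequencies lie in $\Xi_g$. This gives (F) and (O), and Proposition \ref{proposition1} yields our main result.

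\begin{theorem}\label{theorem2}
Fix $k$ and let $f_\ell\in V_\ell\setminus\{0\}$ be any harmonics of order at most $k$. Then \eqref{3.6} and \eqref{3.7} hold. In particular, for every measurable $\Omega\subset S^2$ of positive area,
$$
\frac{|\Omega\cap\{f_\ell>0\}|}{|\Omega\cap\{f_\ell<0\}|}\to1\qquad(\ell\to\infty).
$$
\end{theorem}

Linear combinations are handled by a dimension count.

\begin{lemma}\label{lemma4}
If $f_j\in V_\ell\otimes\C$ has order at most $k_j$ and $K=\sum k_j$, then $\sum f_j$ has order at most $2K$.
\end{lemma}

\begin{proof}
Put $m=2K$, and let $P_jf_j=0$ with $P_j\in\mathcal A_{k_j}\setminus\{0\}$. The space $\mathcal A_{m-k_j}P_j\subset\mathcal A_m$ annihilates $f_j$ and has dimension $(m-k_j+1)^2$. Hence
$$
\dim\mathcal A_mf_j\le(m+1)^2-(m-k_j+1)^2\le2k_j(m+1).
$$
Summing over $j$ gives $\dim\mathcal A_m\big(\sum f_j\big)\le2K(m+1)<(m+1)^2$.
\end{proof}

The functions \eqref{1.2} are annihilated by $L_3^2-m^2$. A Lam\'e harmonic is an eigenfunction in $V_\ell$ of $\alpha_1L_1^2+\alpha_2L_2^2+\alpha_3L_3^2$, where the $\alpha_i$ are not all equal. Both kinds have order at most $2$, which gives the following.

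\begin{theorem}\label{theorem3}
Fix $N$. For each $\ell$ let
$$
f_\ell(x)=\sum_{j=1}^Na_jY_j(\rho_jx)\not\equiv0,
$$
where $a_j\in\R$, $\rho_j\in SO(3)$, and each $Y_j\in V_\ell$ is of the form \eqref{1.2} or is a Lam\'e harmonic. All these data may depend arbitrarily on $\ell$. Then the conclusions of Theorem \ref{theorem2} hold.
\end{theorem}

\begin{remark}
The $a_j$ may differ exponentially in size, the axes may coalesce, and the terms may cancel to any accuracy. Only the differential equation for the sum is used.
\end{remark}

Next we replace the exact equation by a condition on the semiclassical measure. This requires Lemma \ref{lemma3} for smooth curves. The reduction below is the classical converse of Abel's theorem in web geometry, going back to Lie and Darboux (see \cite{P-P}), carried out for Taylor series.

\begin{lemma}\label{lemma5}
Let $\Gamma\subset S^2$ be a countable union of $C^\infty$ embedded open arcs. For almost every $x\in S^2$, the set $\Gamma\cap x^\perp$ is countable and satisfies no odd relation.
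\end{lemma}

\begin{proof}
The plane $x^\perp$ is tangent to a unit speed arc $\gamma$ only if $x=\pm\gamma(s)\times\gamma'(s)$ for some $s$. Such $x$ form a null set. For all other $x$ the intersections with each arc are transversal, hence countable. They are given by countably many smooth local branches $p(x)=\gamma(s(x))$.

Suppose the second assertion fails. After merging equal or opposite branches, we find branches $p_j=\gamma_j(s_j)$, $1\le j\le m$, and nonzero integers $n_j$ with odd sum, such that on a set of positive measure the $p_j$ are pairwise non-proportional and
\begin{equation}\label{4.4}
\sum n_jp_j(x)=0 .
\end{equation}
At a density point $x_0$ of this set, the left side has zero Taylor series.

Rotate so that $x_0=(0,0,1)$ and the second coordinate of each $p_j(x_0)$ is nonzero. Use the chart in which $x$ is proportional to $(a,b,1)$. The level curves of $s_j$ are straight lines of slope $t_j=-p_j^{(1)}/p_j^{(2)}$, and the values $t_j(0,0)$ are distinct. Every smooth function $\phi$ of $s_j$, including $t_j$ itself, satisfies
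\begin{equation}\label{4.5}
\partial_a\phi+t_j\partial_b\phi=0 .
\end{equation}
Moreover $\partial_bs_j\ne0$ at the origin. Choose $v\in\R^3$ so that none of the functions $h_j=n_j\partial_b(v\cdot p_j)$ vanishes there, and put $S_r=\sum_jt_j^rh_j$. From \eqref{4.5} we get
$$
\partial_aS_r+\partial_bS_{r+1}=0 .
$$
As a formal power series $S_0=0$, by \eqref{4.4}. Hence $\partial_b^rS_r=(-\partial_a)^rS_0=0$ formally, and the Taylor series of each $S_r(0,b)$ is a polynomial.

Write $\prod_j(T-t_j)=T^m+\sum_{i<m}e_iT^i$. Then
$$
\sum_{i<m}e_iS_{r+i}=-S_{r+m}\qquad(0\le r<m).
$$
The determinant of this system is $\prod_jh_j\prod_{i<j}(t_i-t_j)^2$, which is nonzero at the origin. So the Taylor series of each $e_i(0,b)$ is that of a rational function regular at $b=0$. The roots $t_j(0,0)$ are simple, so the Taylor series of $t_j(0,b)$ converges to an algebraic function $\tilde t_j(b)$.

Near $p_j(x_0)$, the arc $\gamma_j$ is parametrized by
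$$
b\mapsto\pm\frac{(-t_j(0,b),\,1,\,-b)}{\sqrt{1+t_j(0,b)^2+b^2}} .
$$
Replacing $t_j(0,b)$ by $\tilde t_j(b)$ gives an analytic arc that lies on an algebraic curve in $Q$ and has contact of infinite order with $\gamma_j$. The corresponding analytic branch $\tilde p_j(x)$ has the same Taylor series at $x_0$ as $p_j(x)$. Therefore $\sum n_j\tilde p_j=0$ on a neighborhood of $x_0$, contradicting Lemma \ref{lemma3}.
\end{proof}

Let $\|f_\ell\|_2=1$. On $V_\ell\otimes\C$ the operators $L_j/\ell$ are self-adjoint and uniformly bounded, and they commute up to $O(1/\ell)$. We say that $(f_\ell)$ has \emph{semiclassical measure} $\nu$ if, for every polynomial $q$ and any ordering of its factors,
\begin{equation}\label{4.6}
\langle q(L/\ell)f_\ell,f_\ell\rangle\to\int_{S^2}q\,d\nu .
\end{equation}
This is the usual notion, with oriented great circles identified with their poles.

\begin{theorem}\label{theorem4}
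Let $f_\ell\in V_\ell$, $\|f_\ell\|_2=1$, have a semiclassical measure carried by a countable union $\Gamma$ of $C^\infty$ embedded open arcs. Then for every measurable $\Omega\subset S^2$ and every bounded continuous odd function $\Phi$,
\begin{equation}\label{4.7}
\int_\Omega\Phi(f_\ell)\to0 .
\end{equation}
Consequently
\begin{equation}\label{4.8}
\limsup_{\ell\to\infty}\Big|\int_\Omega\sgn f_\ell\Big|\le\lim_{\varepsilon\to0}\,\limsup_{\ell\to\infty}\big|\Omega\cap\{|f_\ell|<\varepsilon\}\big| .
\end{equation}
\end{theorem}

\begin{proof}
This time we use $F_g$ without the normalization \eqref{2.5}. Since $\E|F_g(y)|^2=1$ for all $y$, interior estimates show that the laws of $(g,F_g)$ are tight. Let $(g,u)$ be a limit along a subsequence.

Multiply $g$ on the right by the rotation that moves the north pole along a geodesic by $y/\ell$. This preserves Haar measure and changes $g$ by $O(1/\ell)$. On compact sets it translates the argument of $F_g$ by $y+o(1)$. It follows that, conditionally on almost every $g$, the field $u$ is stationary. It has finite variance by Fatou's lemma and solves $\Delta u+u=0$. Hence its spectral measure $\tau_g$ lives on the unit circle.

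By \eqref{2.8}, \eqref{4.6} and Fatou's lemma, for every polynomial $q$
\begin{align*}
\iint|q(p_g(\xi))|^2\,d\tau_g(\xi)\,dg&=\E\big|q(p_g(D))u(0)\big|^2\\
&\le\lim\|q(L/\ell)f_\ell\|_2^2=\int|q|^2\,d\nu .
\end{align*}
The functions $|q|^2$ are dense among the nonnegative continuous functions on $S^2$. So the image of $d\tau_g\,dg$ under $(g,\xi)\mapsto p_g(\xi)$ is dominated by $\nu$. Thus for almost every $g$, the measure $\tau_g$ is carried by $p_g^{-1}(\Gamma\cap x^\perp)$.

By Lemma \ref{lemma5} this set is countable and has no odd relation. Kronecker's theorem, applied to its finite subsets, gives $y_n\in\R^2$ such that $e^{i\xi\cdot y_n}\to-1$ for each of its points $\xi$. Then
$$
\E\big[\,|u(y_n)+u(0)|^2\,\big|\,g\big]=\int|e^{i\xi\cdot y_n}+1|^2\,d\tau_g(\xi)\to0 .
$$
By stationarity, $u(0)$ and $-u(0)$ have the same conditional law. For continuous $\psi$ we get $\int\psi\,\Phi(f_\ell)\to\E[\psi(x)\Phi(u(0))]=0$ along the subsequence, and hence along the whole sequence. Approximating $1_\Omega$ in $L^1$ gives \eqref{4.7}. The choice $\Phi(s)=\max(-1,\min(1,s/\varepsilon))$ gives \eqref{4.8}.
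\end{proof}

\section{Concluding comments}

Every $f\in V_\ell$ has order at most $\lfloor\sqrt{2\ell+1}\rfloor$, because $\dim V_\ell=2\ell+1$. The full conjecture is therefore the statement \eqref{1.1} for orders up to that size. By a diagonal argument, Theorem \ref{theorem2} gives \eqref{1.1} for orders up to some $k(\ell)\to\infty$, but the compactness steps provide no explicit function $k(\ell)$.

For larger orders, limit waves may have continuous spectrum, as they do for random harmonics. They may also be sums of plane waves whose directions depend on the base point in a way that varies wildly with $\ell$. Our argument covers neither case. It does show that the order tends to infinity along any sequence on which the left side of \eqref{1.1} stays away from zero. By \eqref{4.8}, if such a sequence is $L^2$-normalized and concentrates on smooth families of great circles, then it must become small on sets of area bounded below.

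Finally, Lemma \ref{lemma3} has no counterpart in the flat plane. Three families of parallel lines at angles $2\pi/3$ carry an odd relation at every point. For a real linear combination of the corresponding waves as in the Introduction, the third moment is positive, so the value distribution is not symmetric.

\end{document}
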